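\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Equality of motivic generating series]{Equality of motivic generating series for toric, minimal and surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise proved that the geometric and arithmetic Poincar\'e series agree for normal toric varieties satisfying a combinatorial condition, and in particular for normal toric surfaces. We show that, for affine toric varieties of any dimension, normal or not, this condition is necessary and sufficient, and that it holds exactly when the variety is Lipschitz normally embedded. We then dispense with the torus action. The local series agree for every Lipschitz normally embedded complex surface germ, and for minimal singularities of every dimension. For a rational surface singularity they agree if and only if the fundamental cycle is reduced. Two examples show that the theorem on surface germs has no converse and fails in dimension three.
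\end{abstract}

\maketitle

\section{Introduction}
The base field $k$ always has characteristic zero, and $\bar K$ stands for an algebraic closure of a field $K$.

The Serre-Oesterl\'e series of a variety over $\Z_p$ records how many solutions modulo $p^{n+1}$ come from exact solutions. Denef and Loeser attached two motivic versions of it to a variety $X$ over $k$. The geometric Poincar\'e series $P_{geom}(T)$ counts the $n$-jets that lift to an arc after an extension of the field of coefficients \cite{DL1}. The arithmetic Poincar\'e series $P_{arith}(T)$ permits no such extension, and it is the one that specializes to the Serre-Oesterl\'e series for almost all $p$ \cite{DL2}. When the two agree, the $p$-adic counting problem is therefore solved by geometry over $\bar k$. Our subject is to decide when this happens.

Lejeune-Jalabert and Reguera \cite{LR} asked whether it happens for normal toric surfaces. Nicaise \cite[Theorem 1]{N1} proved equality for normal toric varieties under a condition (*) on the semigroup. He checked (*) for surfaces, and found a toric threefold whose series differ. In \cite{N2} he obtained equality for varieties with an embedded resolution of a special kind, built from blow-ups of points. Cobo Pablos and Gonz\'alez P\'erez \cite{CG1,CG2} computed both series for all affine toric varieties. They deduced a formula for the difference, and a criterion for equality generalizing that of Nicaise \cite[Section 10]{CG2}.

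We relate the question to metric geometry. A complex germ $(X,0)\subset\C^N$ is \emph{Lipschitz normally embedded}, or LNE, if there is a constant $\lambda$ such that any two points $p,q$ of $X$ close enough to $0$ are joined by a path in $X$ of length at most $\lambda|p-q|$. The notion goes back to Birbrair and Mostowski \cite{BM}; see \cite{FP} for a survey. Neumann, Pedersen and Pichon \cite{NPP} proved that a rational surface singularity is LNE if and only if it is minimal in the sense of Koll\'ar \cite{Ko}. As far as we know, no link between this property and the equality of the two series has been observed before.

The results are arranged as follows. Section \ref{series} turns the equality of the series into a lifting property for jets. In Section \ref{toric} we prove that, for affine toric varieties with a fixed point,
\[P_{geom}=P_{arith}\quad\Longleftrightarrow\quad(*)\quad\Longleftrightarrow\quad\text{LNE}\]
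(Theorem \ref{thmtoric}). The first equivalence is close to the work of \cite{CG2}, from which we borrow the lattices that measure the failure of (*). The second tells us what to ask when there is no torus. In Section \ref{surfaces} we prove that the local series agree for \emph{every} LNE surface germ, with no assumption of normality, rationality or isolated singularity (Theorem \ref{thmlne}). In Section \ref{minimal} we prove that they agree for minimal singularities of \emph{every} dimension (Theorem \ref{thmmin}). Among rational surface singularities, and among normal double points of any dimension, they agree only for the minimal ones (Theorem \ref{thmrat}).

Equality is thus equivalent to the LNE property both for toric varieties and for rational surface singularities, and one may hope that the equivalence is general. Section \ref{counter} disproves both implications. There is a normal surface in $\C^3$ which is not LNE and whose local series agree (Proposition \ref{ex2}), and there is a normal isolated LNE threefold singularity whose local series differ (Proposition \ref{ex3}). We do not have a geometric condition that is necessary and sufficient for all normal surfaces.

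\section{Motivic Poincar\'e series and lifting of jets}\label{series}
Let $X\subset\A^N_k$ be a closed subvariety, let $Z$ be a closed subvariety of $X$, and let $K\supset k$ be a field. An arc over $K$ is a point of $X(K[[t]])$, and an $n$-jet over $K$ is a point of $X(K[t]/t^{n+1})$. We view an $n$-jet as a tuple of polynomials of degree at most $n$. Its origin is its value at $t=0$. The jet \emph{lifts over $K$} if it is the truncation of an arc over $K$.

By Greenberg's theorem \cite{Gr}, the $n$-jets over $K$ with origin in $Z$ that lift over $\bar K$ are the $K$-points of a constructible set $J_n$, and those that lift over $K$ are defined by a ring formula $\varphi_n$. Neither $J_n$ nor $\varphi_n$ depends on $K$. Denef and Loeser assign to each ring formula $\varphi$ over $k$ an element $\chi_c(\varphi)$ of $K_0^{mot}(Var_k)\otimes\Q$, where $K_0^{mot}(Var_k)$ is the image of the Grothendieck ring of varieties in that of Chow motives. The assignment is additive, it extends the class of a constructible set, and it depends only on the interpretation of $\varphi$ in pseudo-finite fields containing $k$. We consider the series
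\[P_{geom,Z}=\sum_{n\geq0}[J_n]T^n,\qquad P_{arith,Z}=\sum_{n\geq0}\chi_c(\varphi_n)T^n\]
over $K_0^{mot}(Var_k)\otimes\Q$, and drop $Z$ from the notation if $Z=X$.

We need three standard facts on pseudo-finite fields \cite{FJ}. Every geometrically irreducible variety over such a field has a rational point. There exist pseudo-finite fields $K$ containing $\bar k$. For these, $K^*/K^{*m}$ has order $m$ for all $m\geq1$, by Kummer theory.

We say that $(X,Z)$ has the \emph{lifting property over $K$} if every jet over $K$ with origin in $Z$ that lifts over $\bar K$ also lifts over $K$. The next lemma says that failures of this property cannot cancel each other.

\begin{lemma}\label{lift}
\textup{(a)} If $(X,Z)$ has the lifting property over all pseudo-finite fields containing $k$, then $P_{geom,Z}=P_{arith,Z}$.

\textup{(b)} If it fails for an $n$-jet over some pseudo-finite field $K\supset\bar k$, then the coefficients of $T^n$ in the two series differ.
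\end{lemma}

\begin{proof}
The difference of the coefficients is $\chi_c(\psi_n)$, where $\psi_n$ defines the points of $J_n$ not satisfying $\varphi_n$. This gives (a).

For (b) we use the description of $\chi_c$ in \cite[Section 2]{DL3}. By Galois stratification, $\psi_n$ is equivalent over pseudo-finite fields to a finite disjoint union of formulas $\varphi_{Y,S,C}$. Here $Y\to S$ is an unramified Galois cover of normal affine irreducible $k$-varieties with group $G$, the subgroup $C\subset G$ is cyclic, and $\varphi_{Y,S,C}$ defines the points of $S$ below a geometric point of $Y$ with decomposition group $C$. One has
\[\chi_c(\varphi_{Y,S,C})=\frac{|C|}{|N_G(C)|}\chi_c(\varphi_{Y,Y/C,C}),\qquad |C|\,[Y/C]=\sum_{B\leq C}|B|\,\chi_c(\varphi_{Y,Y/B,B}).\]
Let $p$ be the virtual Poincar\'e polynomial, which is defined on $K_0^{mot}(Var_k)\otimes\Q$. For $g\in G$ put
\[p(Y,g)=\sum_{i,j}(-1)^{i+j}\,\mathrm{Tr}\big(g\,|\,\mathrm{Gr}^W_jH^i_c(Y_{\bar k},\Q_\ell)\big)\,u^j .\]
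Then $|B|\,p(Y/B)=\sum_{g\in B}p(Y,g)$ for every subgroup $B$. Induction on $|C|$ gives
\[p\big(\chi_c(\varphi_{Y,S,C})\big)=\frac1{|N_G(C)|}\sum_{g\text{ generates }C}p(Y,g).\]
If $g$ preserves no connected component of $Y_{\bar k}$, then $p(Y,g)=0$. Otherwise $p(Y,g)$ has degree $2\dim Y$, and its leading coefficient is the number of components preserved by $g$. So $p(\chi_c(\psi_n))$ is a sum of polynomials, each of which is zero or has positive leading coefficient.

The jet in (b) satisfies one of the formulas $\varphi_{Y,S,C}$. Hence there is $y\in Y(\bar K)$ whose conjugates over $K$ are the points $gy$, $g\in C$. Since $\bar k\subset K$, they all lie on one component of $Y_{\bar k}$, which is thus preserved by $C$. So one of the summands is nonzero, and $\chi_c(\psi_n)\neq0$.
\end{proof}

\section{Toric varieties}\label{toric}
Let $M$ be a lattice of rank $d$, with dual $M^*$. Let $\Lambda\subset M$ be a finitely generated submonoid that generates $M$ as a group and satisfies $\Lambda\cap-\Lambda=0$, and let $A$ be its minimal set of generators. We consider the variety $X=\Spec k[\Lambda]\subset\A_k^{A}$, which need not be normal. Its points with values in a $k$-algebra $R$ are the monoid morphisms $\Lambda\to(R,\cdot)$, and its fixed point is the origin $0$. Let $\sigma\subset M^*\otimes\R$ be the cone of linear forms that are nonnegative on $\Lambda$.

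Call a $\Z$-basis $\mu_1,\ldots,\mu_d$ of $M$ \emph{adapted} to $\nu\in\sigma$ if it consists of elements of $A$, and if $\nu(\mu_i)\leq\nu(a)$ whenever $\mu_i$ occurs with nonzero coefficient in the expansion of $a\in A$. Nicaise's condition for the cone $\sigma$ reads:
\begin{equation}\tag{*}
\text{every }\nu\in M^*\cap\Int(\sigma)\text{ has an adapted basis.}
\end{equation}
As in \cite{CG2}, let $M(\nu,s)$ be the subgroup of $M$ generated by the $a\in A$ with $\nu(a)\leq s$.

\begin{lemma}\label{comb}
\textup{(a)} If \textup{(*)} holds, every $\nu\in\sigma$ has an adapted basis.

\textup{(b)} If \textup{(*)} fails, there are $\nu\in M^*\cap\Int(\sigma)$ and an integer $s>0$ such that $M(\nu,s)$ is a proper subgroup of finite index in $M$.
\end{lemma}

\begin{proof}
The forms in $\sigma$ having an adapted basis make up a finite union of closed cones. This proves (a). If (*) fails, it also shows that some rational $\nu\in\Int(\sigma)$, injective on $A$, has no adapted basis. Order $A$ by the values of $\nu$. If all $M(\nu,s)$ were saturated in $M$, a generator in the $\Q$-span of its predecessors would lie in their $\Z$-span, and the remaining generators would form an adapted basis. So some $M(\nu,s)$ is not saturated.

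Among the rational pairs $(\nu,s)$ with $\nu\in\Int(\sigma)$ and $M'=M(\nu,s)$ not saturated, take one for which $M'$ has maximal rank. Without changing $M'$, we can increase $s$ so that $s\notin\nu(A)$, and then perturb $\nu$ so that it is injective on $A$. Suppose that $M'$ has rank less than $d$. Choose $\xi\in M^*$ vanishing on $M'$ and negative somewhere on $A$. For $a\in A$ with $\xi(a)<0$, the numbers
\[\tau_a=\frac{\nu(a)-s}{-\xi(a)}\]
are positive. As $\nu$ is injective on $A$, they are pairwise distinct after a small change of $s$. Let $\tau_b$ be the smallest, and put $\nu'=\nu+\tau_b\xi$. Then $\nu'$ agrees with $\nu$ on the generators with $\nu(a)\leq s$, equals $s$ at $b$, and exceeds $s$ on all other generators. Hence $\nu'\in\Int(\sigma)$ and $M(\nu',s)=M'\oplus\Z b$. This group is not saturated, because it meets $M'\otimes\Q$ in $M'$. This contradicts maximality. So $M'$ has rank $d$, and we conclude by clearing denominators in $(\nu,s)$.
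\end{proof}

\begin{theorem}\label{thmtoric}
For $X=\Spec k[\Lambda]$ the following are equivalent:
\begin{itemize}
\item[(i)] $P_{geom}=P_{arith}$;
\item[(ii)] $P_{geom,0}=P_{arith,0}$;
\item[(iii)] condition \textup{(*)} holds;
\item[(iv)] the germ of $\Spec\C[\Lambda]$ at $0$ is LNE.
\end{itemize}
If they hold, $(X,X)$ has the lifting property over every field containing $k$.
\end{theorem}

\begin{proof}
\emph{Condition \textup{(*)} implies the lifting property, hence \textup{(i)} and \textup{(ii)}.} Let $h:\Lambda\to\bar K[[t]]$ be an arc whose $n$-jet is defined over $K$. The set $F$ where $h$ is nonzero is a face of $\Lambda$, so $F=\Lambda\cap\ker\xi$ for some $\xi\in M^*\cap\sigma$. A basis adapted to $\xi$ shows that $F$ generates a direct summand of $M$. Hence $h|_F$ extends to a morphism $g:M\to\bar K((t))^*$. For $c\gg0$, the map $m\mapsto t^{c\xi(m)}g(m)$ is an arc with the same $n$-jet as $h$. We may therefore assume that $h$ is a morphism $M\to\bar K((t))^*$.

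Now the argument of \cite{N1} applies. Put $\nu=\ord\circ h\in\sigma$ and take an adapted basis. Define $h':M\to K((t))^*$ by letting $h'(\mu_i)$ be the $n$-jet of $h(\mu_i)$ if $\nu(\mu_i)\leq n$, and $t^{\nu(\mu_i)}$ otherwise. Then $\ord\circ h'=\nu$, so $h'$ is an arc over $K$. Let $a\in A$. If $\nu(a)>n$, both $h(a)$ and $h'(a)$ vanish modulo $t^{n+1}$. If $\nu(a)\leq n$, then $h'(\mu_i)/h(\mu_i)\equiv1$ modulo $t^{n+1-\nu(a)}$ for all $\mu_i$ occurring in $a$. In both cases $h'(a)\equiv h(a)$ modulo $t^{n+1}$.

\emph{Condition \textup{(*)} implies \textup{(iv)}.} Use the maximum norm on $\C^A$, and let $U$ be the set of complex points of norm less than $1$. Let $x,y\in U$ lie in the torus, and put $\delta=|x-y|$. The form $m\mapsto-\log|x(m)|$ lies in $\sigma$. Take a basis adapted to it, and define an additive map $w:M\to\C$ by letting $w(\mu_i)$ be the principal logarithm of $y(\mu_i)/x(\mu_i)$. The path $x_\tau=x\exp(\tau w)$, $0\leq\tau\leq1$, joins $x$ to $y$ in the torus.

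Since $|\arg z|\leq\pi\min(1,|z-1|)$, we have $|\mathrm{Im}\,w(\mu_i)|\leq\pi\min(1,\delta/|x(\mu_i)|)$. If $\mu_i$ occurs in $a\in A$, then $|x(\mu_i)|\geq|x(a)|$. Therefore
\[|\mathrm{Im}\,w(a)|\leq c\,\min(1,\delta/|x(a)|),\]
with $c$ depending only on $A$. The modulus $|x_\tau(a)|$ is monotone in $\tau$, so the path $x_\tau(a)$ in $\C$ has length at most
\[\delta+(|x(a)|+\delta)\,|\mathrm{Im}\,w(a)|\leq(1+2c)\delta .\]
This is the required bound for points of the torus. For arbitrary $x,y\in U$, choose torus points $x_j,y_j\in U$ within distance $2^{-j}\delta$ of $x,y$, and concatenate the paths through $\ldots,x_2,x_1,y_1,y_2,\ldots$

\emph{If \textup{(*)} fails, so do \textup{(i)}, \textup{(ii)} and \textup{(iv)}.} Take $(\nu,s)$ as in Lemma \ref{comb}(b). There is a basis $e_1,\ldots,e_d$ of $M$ such that $M(\nu,s)=\bigoplus\Z q_ie_i$, with $q=q_1>1$. Write $m_1$ for the first coordinate of $m\in M$, and consider the arcs
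\[h_\alpha(m)=\alpha^{m_1}t^{\nu(m)}\qquad(\alpha\neq0).\]
They have origin $0$, and the coefficients of their $s$-jets are zero or powers of $\alpha^q$.

Let $K\supset\bar k$ be pseudo-finite, and choose $\alpha\in\bar K$ such that $\alpha^q$ lies in $K$ but is not a $q$-th power in $K$. The $s$-jet of $h_\alpha$ is defined over $K$. Suppose it lifts to an arc $h$ over $K$. Then $h$ is nonzero on generators spanning $M\otimes\Q$, so it extends to a morphism $M\to K((t))^*$. Its leading coefficients agree with those of $h_\alpha$ on $M(\nu,s)$. So the leading coefficient of $h(e_1)$ is a $q$-th root of $\alpha^q$ in $K$, which is impossible. By Lemma \ref{lift}(b), both (i) and (ii) fail.

Finally let $\zeta=e^{2\pi i/q}$. For small real $t>0$, the complex points $h_1(t)$ and $h_\zeta(t)$ are at distance $O(t^{s+1})$. Along a path of length $O(t^{s+1})$ starting at $h_1(t)$, we have $x(a)=t^{\nu(a)}(1+O(t))$ whenever $a\in A$ and $\nu(a)\leq s$. Such a path stays in the torus and satisfies $(t^{-\nu(e_1)}x(e_1))^q=1+O(t)$. So $t^{-\nu(e_1)}x(e_1)$ cannot move continuously from $1$ to $\zeta$, and (iv) fails.
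\end{proof}

\noindent\textit{Remark:} For normal $X$, the hypothesis of \cite[Theorem 1]{N1} is condition (*) for every face $\tau$ of $\sigma$. The lifting property passes from $X$ to the open subset defined by $\tau$, and then to its factor transversal to the orbit of $\tau$. So (*) for $\sigma$ implies (*) for all faces, and the full hypothesis of that theorem is necessary for its conclusion.

\section{Lipschitz normally embedded surfaces}\label{surfaces}
Without a torus action we cannot write down the lift of a jet. We find it instead from a rational point on an auxiliary variety, an iterated N\'eron blow-up.

Let $V\subset\A^N_F$ be a closed subvariety over a field $F$ of characteristic zero, let $\gamma\in F[[t]]^N$, and let $r\geq1$ be an integer. The closure of $t^{-r}(V_{F((t))}-\gamma)$ in $\A^N_{F[[t]]}$ is flat over $F[[t]]$. We denote its special fiber, with its scheme structure, by $V(\gamma,r)\subset\A^N_F$. It has dimension at most $\dim V$. If $V$ has pure dimension $d$, it is empty or of pure dimension $d$. It is nonempty if some arc on $V$ over an extension of $F$ is congruent to $\gamma$ modulo $t^r$.

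Closure commutes with flat base change. Hence $V(\gamma,r)$ commutes with extensions of $F$, and we have
\begin{equation}\label{rules}
V(\gamma+t^r\beta,r)=V(\gamma,r)-\beta(0),\qquad V(\gamma\circ\rho,er)=c^r\,V(\gamma,r)
\end{equation}
for $\beta\in F[[t]]^N$ and for any series $\rho=ct^e+\cdots$ with $c\neq0$ and $e\geq1$. We also use two consequences of flatness.
\begin{itemize}
\item[(H)] If $V(\gamma,r)$ has a smooth $F$-point, then by Hensel's lemma some arc on $V$ over $F$ is congruent to $\gamma$ modulo $t^r$.
\item[(Q)] If $F$ is algebraically closed and $V(\gamma,r)\neq\emptyset$, the closure has a section over a finite extension of $F[[t]]$. That is, for some $e\geq1$ there is an arc on $V$ congruent to $\gamma(t^e)$ modulo $t^{er}$.
\end{itemize}

\begin{prop}\label{components}
Let $X\subset\C^N$ be a variety of pure dimension two, defined over an algebraically closed field $k_0\subset\C$, and LNE at $0$. Let $\gamma\in(t\C[t])^N$ have degree less than $r$, and let $K_0$ be the field generated over $k_0$ by its coefficients. Then $Y=X(\gamma,r)$ is generically smooth, and each of its irreducible components is defined over $K_0$.
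\end{prop}

For $\gamma=0$ the scheme $Y$ is the tangent cone. Steps 1 and 2 below adapt the theorem of Fernandes and Sampaio \cite{FS} that the tangent cone of an LNE germ is LNE and reduced. The behaviour at infinity of LNE curves, used in Step 4, is also known \cite{CGM}.

\begin{proof}
Assume $Y\neq\emptyset$. For $t\in\C^*$ put $X_t=t^{-r}(X-\gamma(t))$. Let $\mathcal X\subset\C^N\times\C$ be the closure of the union of the sets $X_t\times\{t\}$. It is reduced, of pure dimension three and flat over $\C$, and its fiber over $t=0$ is $Y$. Let $\lambda$ be an LNE constant for $(X,0)$, for the Hermitian norm. Given a bounded subset of $\C^N$, for all small $t\neq0$ any two of its points $p,q$ that lie on $X_t$ are joined in $X_t$ by a path of length at most $\lambda|p-q|$.

\emph{Step 1: any two points $y,y'$ of $Y$ are joined in $Y$ by a path of length at most $\lambda|y-y'|$.} The flat map $\mathcal X\to\C$ is open, so $y$ and $y'$ are limits of points of $X_t$ as $t\to0$. Join these points by paths as above, and pass to the limit by the Arzel\`a-Ascoli theorem. In particular, $Y$ is connected.

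\emph{Step 2: the singular locus of $Y$.} A general linear map $\ell:\C^N\to\C^2$ is finite on $X$ and on $Y$, and we choose such a map defined over $k_0$. Let $\Gamma\subset X$ be the locus where $\ell|_X$ is not \'etale. It is defined over $k_0$ and has dimension at most one. We claim that $Y$ is smooth at each point $y\notin\Gamma(\gamma,r)$.

The point $(y,0)$ is isolated in its fiber under $\pi=(\ell,t):\mathcal X\to\C^2\times\C$. So it has arbitrarily small open neighbourhoods $W$ in $\mathcal X$ on which $\pi$ restricts to a finite map $W\to D\times\Delta$. Here $D$ is a ball around $\ell(y)$, $\Delta$ is a disc around $0$, and $(y,0)$ is the only point above $(\ell(y),0)$. Since $y\notin\Gamma(\gamma,r)$, we may assume that this map is \'etale where $t\neq0$. For $t\neq0$ the fiber $W_t$ is then a disjoint union of $\delta$ copies of $D$, with $\delta\geq1$ independent of $t$.

Suppose $\delta>1$, and take two points of $W_t$ above $\ell(y)$. Both tend to $y$ as $t\to0$, so they are joined in $X_t$ by a path whose length tends to zero. For small $t$ this path stays in $W_t$, which is absurd. Hence $\delta=1$. Now $\pi|_W$ is a finite bimeromorphic map from a reduced space onto a manifold, so it is an isomorphism. The claim follows.

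As $\dim\Gamma(\gamma,r)\leq1$, the scheme $Y$ is generically smooth. If $\Gamma(\gamma,r)$ is empty, then $Y$ is smooth and connected, hence irreducible, and we are done. If $\gamma=0$, then $Y$ and its components are defined over $k_0$. So assume from now on that $\gamma\neq0$ and $\Gamma(\gamma,r)\neq\emptyset$.

\emph{Step 3: we have $Y=b+cY^0$, with $b\in\C^N$, $c\in\C^*$ and $Y^0$ defined over $k_0$.} By (Q), there is an arc $h$ on $\Gamma$ congruent to $\gamma(t^e)$ modulo $t^{er}$. It has origin $0$ and is not constant. So $h=\beta_0\circ\rho_0$, where $\beta_0\in k_0[[t]]^N$ parametrizes a branch of $\Gamma$ at $0$, and $\rho_0\in t\C[[t]]$ is nonzero. Write $\rho_0=\rho^f$ with $\rho$ of order one, and put $\beta(t)=\beta_0(t^f)$. Then $h=\beta\circ\rho$, and \eqref{rules} gives
\[Y=X(\gamma(t^e),er)=b+X(h,er)=b+c\,X(\beta,er)\]
for suitable $b$ and $c$.

\emph{Step 4: no map $x\mapsto b'+c'x$ with $c'\in\C^*$ sends an irreducible component of $Y$ onto a different one.} Write $\gamma=at^m+\cdots$, with $a\neq0$ and $1\leq m<r$. For $z\in\C$ we have
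\[\gamma(t+zt^{r-m+1})\equiv\gamma(t)+mza\,t^r\mod t^{r+1}.\]
By \eqref{rules}, $Y=Y-mza$. As a set, $Y$ is therefore the product of the line $\C a$ and a curve $C$ in the hyperplane orthogonal to $a$. By orthogonal projection, $C$ has the property of Step 1.

Suppose the assertion is false. Then two distinct components $C_1,C_2$ of $C$ differ by a homothety and a translation, so they have a common point $[w]$ at infinity. A linear form taking the value $1$ at $w$ takes all large values on any branch at infinity through $[w]$. Hence, for large integers $j$, there are points $p_j\in C_1$ and $q_j\in C_2$, both of the form $jw+o(j)$. A path in $C$ from $p_j$ to $q_j$ must pass through the finite set where $C_1$ meets the other components. Its length is thus at least $j|w|-o(j)$, while $|p_j-q_j|=o(j)$. This is a contradiction.

\emph{Step 5.} Let $g$ be an automorphism of the field $\C$ over $K_0$. It permutes the components of $Y$. By Step 3 these have the form $b+cY^0_i$, with $Y^0_i$ defined over $k_0$, and $g$ sends $b+cY^0_i$ to $g(b)+g(c)Y^0_i$. By Step 4, $g$ preserves each component. So each component is defined over $K_0$.
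\end{proof}

\begin{theorem}\label{thmlne}
Let $X\subset\C^N$ be a variety of pure dimension two which is LNE at $0$. Then $P_{geom,0}=P_{arith,0}$.
\end{theorem}

\begin{proof}
Choose a countable algebraically closed field of definition $k_0\subset\C$ for $X$. Let $K\supset\C$ be pseudo-finite, and let $\gamma$ be an $n$-jet over $K$ with origin $0$ that lifts over $\bar K$. Let $K_0\subset K$ be generated over $k_0$ by the coefficients of $\gamma$. The $K_0$-scheme $X(\gamma,n+1)$ is nonempty. We can embed $K_0$ in $\C$ over $k_0$, so by Proposition \ref{components} this scheme has a smooth, geometrically irreducible open subscheme. That subscheme has a $K$-point, and $\gamma$ lifts over $K$ by (H). We conclude by Lemma \ref{lift}(a).
\end{proof}

The theorem applies to many singularities that are not rational, for instance to the superisolated ones whose projectivized tangent cone has only ordinary multiple points, which are LNE by \cite{MP}.

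\section{Minimal singularities}\label{minimal}
In this section $k$ is algebraically closed. A germ $(X,0)$ of dimension $d\geq1$ and multiplicity $e$ is \emph{minimal} \cite[Section 3.4]{Ko} if it is Cohen-Macaulay, its embedding dimension is $e+d-1$, and its tangent cone is reduced. A normal surface singularity is minimal if and only if it is rational with reduced fundamental cycle \cite[Remark 3.4.10]{Ko}. In particular, normal toric surface singularities are minimal.

By a theorem of Sally \cite{Sa}, the first two conditions imply that the tangent cone is Cohen-Macaulay. If $(X,0)$ is minimal, $d-1$ general linear forms $u_1,\ldots,u_{d-1}$ are therefore a regular sequence on the tangent cone, and by Bertini's theorem they cut out $e$ reduced independent lines. On $(X,0)$ they are then a regular sequence cutting out a reduced curve with $e$ smooth branches and independent tangents. The completed local ring of this curve is $S_e(k)$, where
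\[S_e(K)=K[[x_1,\ldots,x_e]]/(x_ix_j\ |\ i<j).\]
So we have to find sections of deformations of the coordinate axes.

\begin{lemma}\label{axes}
Let $K$ be a field of characteristic zero. Let $R$ be a complete Noetherian local ring, flat over $K[[t]]$, with $R/tR\cong S_e(K)$ for some $e\geq1$. Let $r\geq1$. Then every morphism of $K[[t]]$-algebras $\alpha:R\to K[t]/t^{2r}$ agrees modulo $t^r$ with a morphism of $K[[t]]$-algebras $R\to K[[t]]$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $e$ at once. The case $e=1$ is trivial. Lift the $x_i$ to $R$ in such a way that $\alpha(x_i)=0$. By flatness, $R=K[[t,x]]/I$, where $I$ is generated by series $f_{ij}\equiv x_ix_j$ modulo $t$. Since $t^{2r}$ divides $f_{ij}(t,0)$, these series have order two.

Call the monomials $t^bx_i^a$, with $a,b\geq0$, standard. By flatness, no nonzero series in standard monomials belongs to $I$. Repeatedly replacing $x_ix_j$ by $x_ix_j-f_{ij}$ is a $t$-adically convergent process. It writes any series of order $m$ as $\sum g_{ij}f_{ij}+g$, where $\ord g_{ij}\geq m-2$ and $g$ is a series of order at least $m$ in standard monomials. For a series in $I$ we must have $g=0$. This has two consequences. First, the standard monomials form a basis of the graded ring $\gr R$. Second, the chart $x=ty$ of the blow-up of the maximal ideal of $R$ is defined by the series
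\[f'_{ij}(t,y)=t^{-2}f_{ij}(t,ty).\]
On this chart $t$ defines the exceptional divisor $E=\mathrm{Proj}\,\gr R\subset\Pro^e_K$, so the chart is flat over $K[[t]]$.

The basis shows that $t$ is not a zero divisor in $\gr R$, that the quotient by $t$ is $K[x]/(x_ix_j\,|\,i<j)$, and that the Hilbert function is $m\mapsto em+1$. So $\gr R$ is Cohen-Macaulay, and $E$ is a geometrically connected curve of arithmetic genus zero. The hyperplane $t=0$ meets $E$ in $e$ reduced $K$-points. These are smooth points of $E$, and each geometric component contains one of them. Hence $E$ is geometrically reduced and its geometric components are defined over $K$. Because the arithmetic genus is zero, the components are isomorphic to $\Pro^1_K$ and meet with independent tangents. So the completed local ring of $E$ at any $K$-point has the form $S_{e'}(K)$.

If $r=1$, choose a smooth $K$-point of $E$ in our chart. By Hensel's lemma the chart has a section through it, and this section has $x\equiv0$ modulo $t$. If $r>1$, then $t^{2r-2}$ divides $f'_{ij}(t,0)$. The induction hypothesis applies to $K[[t,y]]/(f'_{ij})$ and its morphism to $K[t]/t^{2r-2}$ given by $y=0$. It yields a section with $y\equiv0$ modulo $t^{r-1}$, that is, with $x\equiv0$ modulo $t^r$.
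\end{proof}

\begin{theorem}\label{thmmin}
Let $(X,0)$ be a minimal singularity of any dimension, and let $K\supset k$ be a field. An $n$-jet over $K$ with origin $0$ lifts over $K$ if and only if it is the truncation of a $(2n+1)$-jet over $\bar K$. In particular $P_{geom,0}=P_{arith,0}$.
\end{theorem}

\begin{proof}
Put $r=n+1$, and let $\gamma$ be an $n$-jet over $K$ with origin $0$ that extends to a $(2n+1)$-jet $\gamma+t^rw$ over $\bar K$. For each equation $f$ of $X$, the condition
\[f(\gamma+t^rw)\equiv f(\gamma)+t^r\,df(\gamma)w\equiv0\mod t^{2r}\]
is a linear system over $K$ in the coefficients of $w$. So we may take $w$ with coefficients in $K$. This gives a morphism $\hat{\mathcal O}\to K[t]/t^{2r}$, where $\hat{\mathcal O}$ is the completed local ring of $X_K$ at $0$. Lift the images of the $u_i$ to series $v_i\in tK[[t]]$, and put
\[R=\hat{\mathcal O}[[t]]/(u_1-v_1,\ldots,u_{d-1}-v_{d-1}).\]
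The sequence $t,u_1-v_1,\ldots,u_{d-1}-v_{d-1}$ is regular, so $R$ is flat over $K[[t]]$, and $R/tR\cong S_e(K)$. By Lemma \ref{axes}, $\gamma$ lifts over $K$. The converse is obvious, and the last assertion follows from Lemma \ref{lift}(a).
\end{proof}

The number $2n+1$ is optimal. For $n\geq1$, the $2n$-jet $(0,0,t)$ on $xy=z^{2n+1}$ has an $n$-jet that does not lift.

\begin{theorem}\label{thmrat}
Let $(X,0)$ be a rational surface singularity, or a normal hypersurface singularity of multiplicity two and any dimension. Then $P_{geom,0}=P_{arith,0}$ if and only if $(X,0)$ is minimal. For a rational surface singularity this holds if and only if the fundamental cycle is reduced, and, when $k=\C$, if and only if $(X,0)$ is LNE.
\end{theorem}

\begin{proof}
The last sentence follows from the first equivalence, by \cite[Remark 3.4.10]{Ko} and \cite[Theorem 1.1]{NPP}. In view of Theorem \ref{thmmin}, we may assume that $(X,0)$ is not minimal. Let $K\supset k$ be pseudo-finite. By Lemma \ref{lift}(b), it suffices to show that the lifting property fails over $K$.

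Suppose first that $(X,0)$ is a rational surface singularity. Its embedding dimension is $e+1$ by \cite{Art}, so its tangent cone is Cohen-Macaulay and not reduced. The exceptional divisor of the blow-up $X'$ of $0$ therefore has a component of multiplicity $m\geq2$. The surface $X'$ is normal along the exceptional divisor \cite[Proposition 8.1]{Li}, hence smooth at a general point $p$ of this component. After renumbering the coordinates, $p=[1:p_2:\cdots:p_N]$, and $x_1=\varepsilon v^m$ near $p$, where $\varepsilon$ is a unit and $v$ is a local coordinate. An arc has $m$-jet
\[c\,t^m(1,p_2,\ldots,p_N),\qquad c\in K^*,\]
if and only if its lift to $X'$ has origin $p$ and satisfies $v=v_1t+\cdots$ with $\varepsilon(p)v_1^m=c$. So this jet lifts over $\bar K$. Since $\varepsilon(p)\in k^*$ is an $m$-th power, the jet does not lift over $K$ if $c\notin K^{*m}$.

Suppose next that $(X,0)$ is a normal double point. In formal coordinates it is given by $y^2=f(u)$, where $f$ is a reduced series in $d\geq2$ variables, of order at least three. Choose an arc $\beta$ over $k$ with $f(\beta)=0$ and $df(\beta)\neq0$, reparametrized so that $\ord\beta\geq3$. Then $s=\ord df(\beta)\geq6$. Choose $w\in k^d$ with $df(\beta)w=t^s+\cdots$, and let $c\in K^*$. The second derivatives of $f$ have order at least three along $\beta$. So Taylor's formula gives
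\[f(u)=c\,t^{2s-2}+\cdots\qquad\text{whenever}\quad u\equiv\beta+c\,t^{s-2}w\mod t^{s-1}.\]
Hence the $(s-2)$-jet given by $u=\beta+c\,t^{s-2}w$ and $y=0$ lifts over $\bar K$, but not over $K$ if $c$ is not a square.
\end{proof}

Among the rational double points, for example, the series agree for the types $A_n$ and for no others.

\section{Two counterexamples}\label{counter}
We take $k=\C$. Our first example shows that Theorem \ref{thmlne} has no converse, even for isolated hypersurface singularities. Its idea is that two nearby conjugate sheets do no harm if a third, rational sheet runs between them.

\begin{prop}\label{ex2}
The surface $X\subset\C^3$ defined by
\[f=y^3-y(x^3+z^3)+z^6=0\]
has an isolated singularity at $0$ which is not LNE. Nevertheless $P_{geom,0}=P_{arith,0}$.
\end{prop}

\begin{proof}
Put $h=x^3+z^3$. The derivatives $f_x=-3x^2y$, $f_y=3y^2-h$ and $f_z=6z^5-3yz^2$ have finitely many common zeros. The tangent cone $y^3=0$ is not generically smooth, so the germ is not LNE, by Proposition \ref{components} with $\gamma=0$.

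We prove the lifting property over any field $K\supset\C$. Let $(x,y,z)$ be an arc over $\bar K$ with origin $0$, whose truncation $\gamma=(x',y',z')$ modulo $t^r$ is defined over $K$. Put
\[m=\min(\ord x,\ord z),\quad a=\ord z,\quad b=\ord y,\quad c=\ord h\geq3m .\]
The equation gives $b\geq3m/2$. If $m\geq r$, then $\gamma=0$, so assume $m<r$. Then $h'=x'^3+z'^3$ is congruent to $h$ modulo $t^{r+2m}$.

\emph{Case 1: $b<r$.} Expand $f((x,y,z)+t^rw)$ as a polynomial in $w$. The terms of degree at least two have order at least $2r+\min(b,2m)$. On the other hand, some partial derivative of $f$ has order at most $b+\min(b,2m)$ along the arc:
\begin{itemize}
\item if $b<2m$, then $f_y=2y^2-z^6/y$ has order $2b$;
\item if $b\geq2m$ and $\ord x=m$, then $f_x$ has order $b+2m$;
\item if $b\geq2m$ and $\ord x>m$, then $f_y$ has order $3m$.
\end{itemize}
So the linear terms dominate, $X(\gamma,r)$ is a plane, and $\gamma$ lifts over $K$ by (H).

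\emph{Case 2: $b\geq r$ and $c<r+2m$.} Consider the Newton polygon of the polynomial $Y^3-hY+z^6$. If $c\geq4a$, all roots have order $2a$, whence $c\geq b+2a\geq r+2m$. So $c<4a$, the roots have orders $c/2$ and $6a-c$, and $b\leq6a-c$. Now $\ord h'=c$ and $\ord z'\geq a$. Hence $Y^3-h'Y+z'^6$ has exactly one root of order at least $6a-c$. This root lies in $t^rK[[t]]$ and gives the lift.

\emph{Case 3: $b\geq r$ and $c\geq r+2m$.} As $c>3m$, both $x$ and $z$ have order $m$. From $z^6=yh-y^3$ we get $6m\geq\min(2r+2m,3r)$, so $r\leq2m$. Thus $2z'^4-h'$ has order at least $r+2m$, and
\[x''=x'\big(1+(2z'^4-h')/x'^3\big)^{1/3}\]
is a series over $K$ congruent to $x'$ modulo $t^r$. It satisfies $x''^3+z'^3=2z'^4$. So $(x'',z'^2,z')$ is an arc on $X$ lifting $\gamma$.
\end{proof}

The second example shows that Theorem \ref{thmlne} cannot be extended to higher dimension. There is now room for a monodromy that exchanges the components of $X(\gamma,r)$.

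\begin{prop}\label{ex3}
There is a normal threefold $X$ with an isolated singularity at $0$, which is LNE at $0$, and for which the coefficients of $T^3$ in $P_{geom,0}$ and $P_{arith,0}$ differ.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve, $L$ a line bundle of degree two, and $\eta$ a nontrivial line bundle with a fixed trivialization of $\eta^2$. Let $V$ be the total space of $L^{-3}\oplus L^{-3}\eta\oplus L^{-2}$, with fiber coordinates $a,b,w$, and let $W\subset V$ be the hypersurface
\[a^2-b^2=w^3 .\]
It is a bundle of $A_2$-singularities over $E$, so it is normal, and smooth away from the zero section. The bundles $L^3$, $L^3\eta$ and $L^2$ are very ample. Their sections define a proper map $\Phi:V\to\C^{16}$, linear on the fibers, which induces an embedding $\Pro(V)\subset\Pro^{15}$ of the bundle of lines in $V$. It contracts the zero section and embeds its complement. Put $X=\Phi(W)$. Multiplication of sections is surjective for line bundles of degree at least three on $E$ \cite{Mu}. So the coordinates of $\Phi$ generate $\Gamma(W,\mathcal O_W)$, and $X$ is normal, with an isolated singularity at $0$.

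We show that $(X,0)$ is LNE. Fix a Riemannian metric on $E$. Let $p,p'\in W$ be close to the zero section, lying above $u,u'\in E$, and put $\delta=|\Phi(p)-\Phi(p')|$. If one of them lies on the zero section, we may take $u=u'$. Since $\Pro(V)$ is a compact submanifold of $\Pro^{15}$, its projection to $E$ is Lipschitz for the ambient metric. Hence
\[|\Phi(p)|\,\mathrm{dist}(u,u')=O(\delta).\]
Choose a Hermitian connection on $L$, and give $\eta$ its flat connection with holonomy $\pm1$. Parallel transport preserves $W$. Along a shortest path from $u$ to $u'$, it carries $p$ to a point $p''$ above $u'$, and the image of this path under $\Phi$ has length $O(\delta)$. The images of the fibers of $W$ are linearly isomorphic, with uniformly bounded distortion, to the toric surface $A_2$, which is LNE by Theorem \ref{thmtoric} and \cite[Corollary 1]{N1}. So $\Phi(p'')$ and $\Phi(p')$ are also joined by a path of length $O(\delta)$.

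Now let $K\supset\C$ be pseudo-finite. Over a Zariski open set $U\subset E$ on which $L$ and $\eta$ are trivial, $W$ has an equation $a^2-\theta(u)b^2=w^3$, where $\theta$ is a unit that is not a square in $\C(E)$. Let $\varepsilon\in K$ be a nonsquare. The curve $\theta(u)=\varepsilon v^2$ is geometrically irreducible, so it has a $K$-point. This gives $u_0\in U(K)$ such that $\theta(u_0)$ is not a square in $K$. The equations
\[u=u_0,\qquad w=t^3,\qquad a+\sqrt{\theta(u_0)}\,b=t^4,\qquad a-\sqrt{\theta(u_0)}\,b=t^5\]
define an arc on $W$ over $\bar K$. Its image in $X$ has $3$-jet $t^3\Phi(u_0;0,0,1)$, which is defined over $K$. An arc over $K$ with this $3$-jet would lift to $W$, with $u(0)=u_0$ and $\ord w=3$. Then $a^2-\theta(u)b^2$ would have order $9$. But this order is even, because $\theta(u_0)$ is not a square. Lemma \ref{lift}(b) finishes the proof.
\end{proof}

\end{document}
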